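\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\Beta{\operatorname{B}}
\newcommand\ga{\alpha}
\newcommand\gb{\beta}
\newcommand\gth{\theta}
\newcommand\gs{\sigma}
\newcommand\eps{\varepsilon}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\cT{\mathcal T}
\newcommand\cC{\mathcal C}
\newcommand\cH{\mathcal H}
\newcommand\tX{\widetilde X}
\newcommand\tY{\widetilde Y}
\newcommand\hX{\widehat X}
\newcommand\one[1]{\mathbf 1\{#1\}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}

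\title[Powers of subtree sizes]{Powers of subtree sizes in conditioned Galton--Watson trees: all exponents, finite or infinite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_n(\ga)$ be the sum of the $\ga$th powers of the subtree sizes in a critical Galton--Watson tree conditioned to have $n$ nodes. We find its limit distribution, with convergence of all moments, for every complex $\ga$ and every offspring distribution $\xi$ in the domain of attraction of a stable law of index $\gamma\in(1,2]$. The fluctuations are normal for $\Re\ga\le 1/\gamma-1/2$. Beyond this line the limit is an explicit functional of the stable tree.

For finite variance, this removes an extra moment condition from theorems of Fill and Janson and of Fill, Janson and Wagner, as they conjectured. The corresponding conjecture for the shape functional $X_n'(0)$ is false. We describe its limits under finite variance alone: the known central limit theorem holds if and only if $\E[\xi^2;\xi>x]=o(1/\log x)$, and Poisson limits can occur along subsequences.
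\end{abstract}

\maketitle

\section{Introduction and main results}\label{S:intro}

Many parameters of a rooted tree $T$ are \emph{additive functionals}, that is, sums $\sum_{v\in T}f(T_v)$ of a toll $f$ over the fringe subtrees. Here $T_v$ is formed by $v$ and its descendants. This paper concerns the toll $|T|^\ga$, with $\ga\in\mathbb C$. Let $\cT$ be a Galton--Watson tree with offspring distribution $\xi$, let $\cT_n$ be $\cT$ conditioned on $|\cT|=n$, and put
\begin{equation}
X_n(\ga):=\sum_{v\in\cT_n}|\cT_{n,v}|^\ga,\qquad \tX_n(\ga):=X_n(\ga)-\E X_n(\ga).
\end{equation}
The derivative $X_n'(0)=\sum_v\log|\cT_{n,v}|$ is called the \emph{shape functional}.

Suppose first that $\E\xi=1$ and $0<\gs^2:=\Var\xi<\infty$. Extending work of Fill and Kapur \cite{FK} on binary trees, Fill and Janson \cite[Theorems 1.1 and 1.2]{FJ} proved that $n^{-1/2}\tX_n(\ga)$ has a normal limit for $\Re\ga<0$, and that $\gs n^{-\ga-1/2}\tX_n(\ga)$ has a limit not depending on $\xi$ for $\Re\ga>0$. They obtained moment convergence in the whole right half-plane under the condition
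\begin{equation}\label{extra}
\E\xi^{2+\delta}<\infty\quad\text{for some }\delta>0,
\end{equation}
and conjectured that this condition is superfluous \cite[Theorem 1.3, Remark 1.4]{FJ}. Also assuming \eqref{extra}, Fill, Janson and Wagner \cite[Theorems 1.3--1.5]{FJW} proved normal limits, with moments, for $\Re\ga\le0$ and for the shape functional. They conjectured that none of their three theorems needs \eqref{extra} \cite[Problem 1.12]{FJW}.

Less is known when $\xi$ is attracted to a stable law of index $\gamma$ and has infinite variance. Delmas, Dhersin and Sciauveau \cite{DDS} treated $\ga\ge1$. Abraham, Delmas and Nassif \cite{ADN} treated $\ga>1/\gamma$, with a restriction on the norming sequence, and left the range $\ga\le1/\gamma$ open \cite[Remark 1.2(vi)]{ADN}. Counts of given degrees and of fixed fringe trees are studied in \cite{Th,BHJ}.

Our only standing assumption is the following. Let $S_n$ be the sum of $n$ independent copies of $\xi$. We assume that $\E\xi=1$ and that, for some $\gamma\in(1,2]$ and $B_n>0$,
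\begin{equation}\label{doa}
(S_n-n)/B_n\dto \mathsf S,\qquad\text{where }\E e^{-\lambda\mathsf S}=e^{\lambda^\gamma}\ (\lambda\ge0).
\end{equation}
Every critical offspring distribution in a stable domain of attraction of index in $(1,2]$ satisfies this. If $\gs^2<\infty$, then $\gamma=2$ and we take $B_n=\gs\sqrt{n/2}$. We write
\begin{equation}
\gth:=\frac1\gamma,\qquad \ga_c:=\gth-\frac12,\qquad g_0:=\frac{\gth}{\Gamma(1-\gth)},\qquad \kappa(\ga):=\frac{\gth\,\Gamma(\ga-\gth)}{\Gamma(\ga+1-2\gth)}.
\end{equation}
The line $\Re\ga=\ga_c$ separates the half-planes $H_+:=\{\Re\ga>\ga_c\}$ and $H_-:=\{\Re\ga<\ga_c\}$. We let $\cH(H_\pm)$ be the spaces of analytic functions on them, with locally uniform convergence. ``All moments'' includes absolute moments, and mixed moments of finitely many of the variables and their conjugates.

We begin with $H_+$. Consider the stable tree of mass 1 with branching mechanism $\lambda^\gamma$, and let $L(t)$ be the total length of the set of points whose subtree has mass greater than $t$. If $\mathsf H$ is the excursion of the height process that codes the tree, then
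\begin{equation}\label{L}
L(t)=\int_0^\infty\#\bigl\{\text{components of $\{s:\mathsf H(s)>r\}$ of length}>t\bigr\}\dd r .
\end{equation}
We shall see that
\begin{equation}\label{EL}
\E L(t)=g_0\int_t^1x^{-1-\gth}(1-x)^{-\gth}\dd x,\qquad 0<t<1.
\end{equation}

\begin{theorem}\label{T+}
Almost surely, the integral
\begin{equation}\label{Y}
\tY(\ga):=\ga\int_0^1t^{\ga-1}\bigl(L(t)-\E L(t)\bigr)\dd t
\end{equation}
converges absolutely for all $\ga\in H_+$. As $n\to\infty$,
\begin{equation}
B_nn^{-\ga-1}\tX_n(\ga)\dto\tY(\ga)\qquad\text{in }\cH(H_+),
\end{equation}
and all moments converge, locally uniformly in $H_+$. Moreover, $\E|\tY(\ga)|^2>0$ for every $\ga\in H_+$, and
\begin{multline}\label{covY}
\E\bigl[\tY(\ga)\tY(\gb)\bigr]=\bigl(\kappa(\ga)+\kappa(\gb)\bigr)\kappa(\ga+\gb+1-\gth)-\kappa(\ga)\kappa(\gb)\\
+g_0^2\,\frac{\Gamma(2-\gth)\Gamma(\ga-\gth)\Gamma(\gb-\gth)}{\Gamma(\ga+\gb+2-3\gth)},
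\end{multline}
where the singularities at $\ga=\gth$ and $\gb=\gth$ are removable.
\end{theorem}

\begin{remark}
For $\gs^2<\infty$, Theorem \ref{T+} proves the conjecture in \cite[Remark 1.4]{FJ}. In this case $\mathsf H=\sqrt2\,\mathbf e$ for a normalized Brownian excursion $\mathbf e$, and the limit in \cite{FJ} is $\sqrt2$ times ours. Let $L_{\mathbf e}$ be \eqref{L} with $\mathbf e$ in place of $\mathsf H$. Then their limit equals
\[
2\ga\int_0^1t^{\ga-1}\Bigl(L_{\mathbf e}(t)-\sqrt{\tfrac{1-t}{2\pi t}}\Bigr)\dd t,\qquad \Re\ga>0.
\]
Such a formula for $0<\Re\ga<\frac12$ was requested in \cite[Problem 1.28]{FJ}.
\end{remark}

\begin{remark}
For real $\ga>\gth$, the variable $\tY(\ga)$ is non-degenerate and bounded below, so it is not normal. Hence some cumulant of order at least 3 is a non-zero analytic function of $\ga$. It follows that $\tY(\ga)$ is non-normal for all $\ga\in H_+$, except possibly on a discrete set.
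\end{remark}

We turn to $\Re\ga\le\ga_c$. Define $\mu(\ga):=\E|\cT|^\ga$ for $\Re\ga<\gth$, and
\begin{equation}\label{V}
w_k:=k^{2\ga_c}B_k^{-2},\qquad V_n:=\sum_{k=1}^nw_k .
\end{equation}
If $B_n\sim cn^\gth$, then $V_n\sim c^{-2}\log n$. In general $V_n$ is slowly varying, and its limit $V_\infty$ may be finite. We read $\gs^{-2}$ as 0 when $\gs^2=\infty$.

\begin{theorem}\label{T-}
\textup{(i)} Jointly for all $\ga\in H_-$, and also for $\Re\ga=\ga_c$ if $V_\infty<\infty$,
\begin{equation}
n^{-1/2}\tX_n(\ga)\dto\hX(\ga).
\end{equation}
The $\hX(\ga)$ are jointly centered complex normal, $\overline{\hX(\ga)}=\hX(\bar\ga)$, and
\begin{equation}\label{covX}
\E\bigl[\hX(\ga)\hX(\gb)\bigr]=\lim_{n\to\infty}\cC_n(\ga,\gb)-\gs^{-2}\mu(\ga)\mu(\gb),
\end{equation}
with $\cC_n$ given by \eqref{Cn} and \eqref{ckl}. We have $\E|\hX(\ga)|^2>0$ unless $\ga=0$. On $H_-$ the convergence holds in $\cH(H_-)$.

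\textup{(ii)} If $V_\infty=\infty$, then jointly for all real $t$,
\begin{equation}
(nV_n)^{-1/2}\tX_n(\ga_c+\ii t)\dto\zeta_t .
\end{equation}
The $\zeta_t$ are jointly centered complex normal, $\overline{\zeta_t}=\zeta_{-t}$, $\E[\zeta_t\zeta_{t'}]=0$ for $t'\ne-t$, and
\begin{equation}\label{K}
\E|\zeta_t|^2=K(t):=\frac{2\gth^2}{\Gamma(1-\gth)}\Re\frac{\Gamma(-\frac12+\ii t)}{\Gamma(\frac12-\gth+\ii t)} .
\end{equation}
We have $K(t)>0$ unless $\ga_c+\ii t=0$.

In both parts all moments converge, and for fixed $\ga$ the centering $\E X_n(\ga)$ may be replaced by $n\mu(\ga)$.
\end{theorem}

The exception $\ga=0$ is trivial, since $X_n(0)=n$. For $\gs^2<\infty$ we have $V_n\sim2\gs^{-2}\log n$, so Theorem \ref{T-} contains \cite[Theorems 1.4 and 1.5]{FJW} without \eqref{extra}. Together, Theorems \ref{T+} and \ref{T-} answer the question in \cite{ADN} for tolls that are powers of the size.

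The remaining theorem of \cite{FJW} states that, under \eqref{extra},
\begin{equation}\label{FJWshape}
\frac{X_n'(0)-n\mu'(0)}{\sqrt{n\log n}}\dto N(0,\lambda_0),\qquad \lambda_0:=4(1-\log2)\gs^{-2}.
\end{equation}
This does not extend to every finite variance, because the nodes of large degree make a separate contribution. Let $G$ be standard normal and independent of the independent copies $\xi_1,\xi_2,\dots$ of $\xi$. With $0\log0:=0$, put
\begin{equation}
\Lambda_n:=\sqrt{\lambda_0n\log n}\;G-2\gs^{-2}\sum_{i=1}^n\xi_i\log\xi_i .
\end{equation}

\begin{theorem}\label{Tshape}
Suppose that $\gs^2<\infty$, and let $s_n>0$ be arbitrary. Along any subsequence, $X_n'(0)/s_n$ converges in distribution after subtraction of suitable constants if and only if $\Lambda_n/s_n$ does. The two limits then agree up to a translation.
\end{theorem}

\begin{corollary}\label{Cshape}
\textup{(i)} Suppose that $\gs^2<\infty$. Then \eqref{FJWshape} holds if
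\begin{equation}\label{tail}
\E[\xi^2;\xi>x]=o(1/\log x)\qquad\text{as }x\to\infty .
\end{equation}
Otherwise it fails, whatever centering is used.

\textup{(ii)} There is a critical $\xi$ with $\gs^2<\infty$ such that $-X_n'(0)$, centered and rescaled, has a Poisson limit along a subsequence. For this $\xi$, no normalization gives $X_n'(0)$ a non-degenerate normal limit.
\end{corollary}

This disproves the part of \cite[Problem 1.12]{FJW} that concerns the shape functional, and answers the question in \cite[Remark 1.30]{FJ} in the negative.

\begin{remark}
If $\gamma<2$, then $0\in H_-$, and Theorem \ref{T-}(i) shows that $n^{-1/2}\tX_n'(0)$ has a normal limit. We do not treat the shape functional when $\gamma=2$ and $\gs^2=\infty$, and we do not consider $\gamma=1$.
\end{remark}

The proofs use random walks instead of the singularity analysis of \cite{FJ,FJW}. The representation by locally dependent variables, and the covariance calculation with which Section \ref{S:cov} starts, follow Janson \cite{J}. Conditioning by a local limit theorem goes back to Le Cam and Holst \cite{Holst}. The moment induction in Lemma \ref{Lblock} is of a kind familiar from mixing sequences \cite{Ib}, and Section \ref{S:shape} uses H\'ajek's projection.

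Section \ref{S:prel} collects standard facts, and Section \ref{S:mom} gives the basic moment bound. Theorem \ref{T+} is proved in Section \ref{S:+}. Sections \ref{S:clt} and \ref{S:cov} prepare for the proof of Theorem \ref{T-} in Section \ref{S:-}. Section \ref{S:shape} treats the shape functional.

\section{Preliminaries and notation}\label{S:prel}

\subsection{Standard estimates}
Constants $C,c$ may depend on $\xi$ and on fixed parameters such as $p$, $\eps$ and $\ga$. We write $\Beta$ for the beta function. Karamata's theorem and Potter's bounds \cite[Chapter 1]{BGT} are used freely. The sequence $B_n$ is regularly varying with index $\gth$, and $B_n/\sqrt n\to\gs/\sqrt2\in(0,\infty]$. We put $h_n:=n/B_n$. For $1<q<\gamma$, by \cite[Section XVII.5]{Feller},
\begin{equation}\label{trunc}
n\E[\xi^2;\xi\le B_n]=O(B_n^2),\qquad n\E[\xi^q;\xi>B_n]=O(B_n^q).
\end{equation}

Let $g$ be the density of $\mathsf S$, and write $\E e^{\ii t\mathsf S}=e^{-\Psi(t)}$. Then $g(0)=g_0$ and $\Re\Psi(t)=c|t|^\gamma$, and $\Psi(t)=t^2$ if $\gamma=2$. If $d$ is the span of $\xi$, the local limit theorem \cite[Theorem 4.2.1]{IL} says that
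\begin{equation}\label{llt}
\sup_{x\in d\mathbb Z}\bigl|B_n\P(S_n=x)-d\,g\bigl((x-n)/B_n\bigr)\bigr|\to0 .
\end{equation}
The size of $\cT_n$ always satisfies $n\equiv1\pmod d$.

For independent centered variables and $p\ge2$, Rosenthal's inequality \cite[Chapter 2]{Petrov} is
\begin{equation}\label{ros}
\Bigl\|\sum_jZ_j\Bigr\|_p\le K_p\Bigl(\sum_j\|Z_j\|_2^2\Bigr)^{1/2}+K_p\Bigl(\sum_j\|Z_j\|_p^p\Bigr)^{1/p}.
\end{equation}

\subsection{Trees and random walks}
Under $\P$, let $\xi_i$, $i\in\mathbb Z$, be independent copies of $\xi$, let $S_n=\xi_1+\dots+\xi_n$, and define
\[
\tau_i:=\min\{k\ge1:\xi_i+\dots+\xi_{i+k-1}=k-1\}.
\]
Then $\tau_i$ is the size of the tree whose depth-first degree sequence starts at position $i$. So $\tau:=\tau_1$ is distributed as $|\cT|$. The event $\{\tau_i>l\}$ depends only on $\xi_i,\dots,\xi_{i+l-1}$. Put
\[
q_k:=\P(\tau=k)=\tfrac1k\P(S_k=k-1),\qquad Q_l:=\P(\tau>l),\qquad u_j:=\P(S_j=j).
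\]
By \eqref{llt},
\begin{equation}\label{asy}
q_k\sim\frac{dg_0}{kB_k},\qquad u_j\sim\frac{dg_0}{B_j},\qquad Q_l\sim\frac{g_0}{\gth B_l},
\end{equation}
for $k\equiv1$ and $j\equiv0\pmod d$; the other $q_k$ and $u_j$ vanish. In the Riemann sums below, the factors $d$ cancel against the density $1/d$ of a residue class.

Under $\P_n$, let $(\xi_1,\dots,\xi_n)$ be conditioned on $S_n=n-1$ and extended periodically. By the cycle lemma, exactly one cyclic shift is the degree sequence of a tree, and that tree is distributed as $\cT_n$. Its subtree sizes are $\tau_1,\dots,\tau_n$. One consequence is \cite[Lemma 5.1]{J}
\begin{equation}\label{fringe}
\E\Bigl[\sum_{v\in\cT:\,|\cT_v|=j}f(\cT_v);\ |\cT|=k\Bigr]=q_ju_{k-j}\E f(\cT_j),\qquad j\le k.
\end{equation}
By \eqref{llt}, the ratio $\P(S_{n-k}=x)/\P(S_n=n-1)$ is bounded for $k\le n/2$. Hence
\begin{equation}\label{dens}
\E_n|Z|\le C\E|Z|\quad\text{if $Z$ depends on at most $n/2$ of }\xi_1,\dots,\xi_n .
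\end{equation}

Let $N_l:=\#\{v\in\cT_n:|\cT_{n,v}|>l\}$, which is $\sum_{i=1}^n\one{\tau_i>l}$ under $\P_n$. With $a_l(\ga):=(l+1)^\ga-l^\ga$,
\begin{equation}\label{XN}
X_n(\ga)=n+\sum_{l=1}^{n-1}a_l(\ga)N_l,\qquad \mu(\ga)=1+\sum_{l=1}^\infty a_l(\ga)Q_l .
\end{equation}

\section{Moment bounds}\label{S:mom}

\begin{lemma}\label{Lwin}
For $1\le m\le l$ and $p<\infty$, under $\P$,
\[
\Bigl\|\sum_{i=1}^m\bigl(\one{\tau_i>l}-Q_l\bigr)\Bigr\|_p\le C_ph_l .
\]
\end{lemma}

\begin{proof}
We may assume that $p$ is an integer. Let $1\le i_1\le\dots\le i_p\le m$ and $i_{p+1}:=m+1$. If all $\tau_{i_a}>l$, then $\tau_{i_a}>i_{a+1}-i_a$ for $a=1,\dots,p$. These $p$ events depend on disjoint sets of coordinates. Summing over the gaps $i_{a+1}-i_a$, we obtain
\[
\E\Bigl(\sum_{i=1}^m\one{\tau_i>l}\Bigr)^p\le p!\Bigl(\sum_{j=0}^lQ_j\Bigr)^p\le C_ph_l^p .
\]
Centering at most doubles the norm.
\end{proof}

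\begin{lemma}\label{LN}
For $1\le l\le n$ and $p<\infty$, under $\P_n$,
\[
\|N_l-nQ_l\|_p\le C_p\sqrt{n/l}\;h_l .
\]
The same bound, with $2C_p$, holds for $N_l-\E_nN_l$.
\end{lemma}

\begin{proof}
Assume $n\ge4$, and first let $l\le n/4$. Cut $\mathbb Z/n\mathbb Z$ into at most eight arcs of length at most $n/4$. The sum of $\one{\tau_i>l}-Q_l$ over one arc depends on at most $n/2$ coordinates, so by \eqref{dens} we may estimate it under $\P$. Cut the arc into $O(n/l)$ intervals of length $l$, the last possibly shorter. The sums over the odd-numbered intervals are independent, and so are those over the even-numbered ones. Now apply \eqref{ros} and Lemma \ref{Lwin}.

For $l>n/4$, use $0\le N_l\le N_{\lfloor n/4\rfloor}$ and $nQ_{\lfloor n/4\rfloor}=O(h_n)$.
\end{proof}

\section{The case $\Re\ga>\ga_c$}\label{S:+}

We use one known limit theorem. Define the random measure
\[
\nu_n:=\frac1{nh_n}\sum_{v\in\cT_n}|\cT_{n,v}|\,\delta_{|\cT_{n,v}|/n}
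\]
on $[0,1]$. Then $\nu_n$ converges in distribution, in the weak topology, to the finite measure $\nu$ with $\nu\{0\}=0$ and $L(t)=\int_{(t,1]}x^{-1}\nu(\mathrm dx)$. This is \cite[Corollary 1.4]{ADN} for functions of the mass alone. It is derived there from the invariance principles of Aldous and Duquesne \cite{Aldous,Duq}, and needs only our standing assumption.

\begin{proof}[Proof of Theorem \ref{T+}]
\emph{Convergence.} Put $L_n(t):=N_{\lfloor nt\rfloor}/h_n=\int_{(t,1]}x^{-1}\nu_n(\mathrm dx)$, and let a tilde denote centering. By \eqref{XN},
\begin{equation}
\tY_n(\ga):=\frac{\tX_n(\ga)}{n^\ga h_n}=\ga\int_0^1t^{\ga-1}\widetilde L_n(t)\dd t .
\end{equation}
We have $\widetilde L_n(t)=0$ for $t<1/n$. Lemma \ref{LN} and Potter's bounds give, for every $p$ and $\eps>0$,
\begin{equation}\label{Lbound}
\|\widetilde L_n(t)\|_p\le Ct^{-\ga_c-\eps},\qquad 0<t<1.
\end{equation}

By Skorohod's theorem we may assume that $\nu_n\to\nu$ a.s. Then $L_n(t)\to L(t)$ whenever $\nu\{t\}=0$. Thus, for a.e.\ $t$, we have $L_n(t)\to L(t)$ a.s., and by Lemma \ref{LN} also in every $L^p$. By \eqref{fringe} and \eqref{asy},
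\[
\E L_n(t)=\frac1{h_n}\sum_{nt<k\le n}\frac{q_ku_{n-k}}{q_n}\to g_0\int_t^1x^{-1-\gth}(1-x)^{-\gth}\dd x .
\]
This gives \eqref{EL} for a.e.\ $t$, and then for all $t$ by right-continuity.

The bound \eqref{Lbound} passes to $\widetilde L(t)$ for a.e.\ $t$, so \eqref{Y} converges absolutely a.s. By dominated convergence,
\[
\int_0^1t^{a-1}\|\widetilde L_n(t)-\widetilde L(t)\|_p\dd t\to0\qquad\text{for every }a>\ga_c .
\]
Hence, for every compact subset of $H_+$, the supremum of $|\tY_n-\tY|$ over it tends to 0 in every $L^p$. This proves convergence in $\cH(H_+)$ and the statement on moments.

\emph{Covariance.} Let $\ga,\gb>2$ be real. Since $\kappa(\ga)=g_0\Beta(\ga-\gth,1-\gth)$, the Riemann sum just used gives $\E X_n(\ga)\sim\kappa(\ga)n^\ga h_n$. Write $X_n(\ga)X_n(\gb)$ as a sum over pairs of nodes $(v,w)$, and normalize by $n^{\ga+\gb}h_n^2$. The diagonal is negligible. By \eqref{fringe}, the pairs with $w\in\cT_{n,v}$ have expected contribution
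\[
\frac1{n^{\ga+\gb}h_n^2}\sum_kk^\ga\E X_k(\gb)\frac{q_ku_{n-k}}{q_n}\to\kappa(\gb)\kappa(\ga+\gb+1-\gth),
\]
and the pairs with $v\in\cT_{n,w}$ are symmetric.

For an incomparable pair with subtree sizes $k$ and $l$, collapse both subtrees to marked leaves, and put $j=n-k-l$. By the cycle lemma, the expected number of such pairs is $q_kq_l(j+1)\P(S_j=j+1)/q_n$. So these pairs contribute in the limit
\[
g_0^2\iint_{x,y>0,\ x+y<1}x^{\ga-1-\gth}y^{\gb-1-\gth}(1-x-y)^{1-\gth}\dd x\dd y,
\]
which is the last term of \eqref{covY}. The left side of \eqref{covY} is analytic on $H_+^2$, so the formula extends by analytic continuation.

\emph{Non-degeneracy.} Let $\gb\to+\infty$. Both $\kappa(\gb)$ and $\kappa(\ga+\gb+1-\gth)$ equal $\gth\gb^{\gth-1}(1+O(1/\gb))$. The last term in \eqref{covY} is $O(\gb^{2\gth-2-\Re\ga})$, and $\Re\ga>0$. Hence
\[
\gb^{2-2\gth}\E\bigl[\tY(\ga)\tY(\gb)\bigr]\to\gth^2
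\]
locally uniformly for $\ga\in H_+\setminus\{\gth\}$. By the maximum principle this holds at $\ga=\gth$ too. So no $\tY(\ga)$ vanishes a.s.
\end{proof}

\section{A central limit theorem under conditioning}\label{S:clt}

Let $Y_{i,l}=y_l(\xi_i,\dots,\xi_{i+l-1})$, $l\ge1$, be real variables that are centered under $\P$. Suppose that, for some numbers $b_l$ and every $p<\infty$,
\begin{equation}\label{H1}
\Bigl\|\sum_{i=1}^mY_{i,l}\Bigr\|_p\le C_pb_l,\qquad 1\le m\le l .
\end{equation}
Put $\rho_n:=\sum_{l\le n}b_l$ and $\cC_n:=\sum_{k,l\le n}\sum_{i\in\mathbb Z}\Cov(Y_{0,k},Y_{i,l})$. Suppose also that $v_n>0$ is non-decreasing and slowly varying, and that, with $\bar s_n:=\sqrt{nv_n}$,
\begin{equation}\label{H2}
\rho_n=o(\bar s_n),\qquad \cC_n/v_n\to\lambda\in[0,\infty).
\end{equation}
We are interested in the law under $\P_n$ of
\begin{equation}\label{F}
F_n:=\sum_{l\le n/4}\sum_{i=1}^nY_{i,l}.
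\end{equation}
For an interval $I$, let $Z(I)$ be the sum of all $Y_{i,l}$ with $[i,i+l-1]\subseteq I$, and let $Z_n:=Z([1,n])$.

\begin{lemma}\label{Lblock}
Assume \eqref{H1} and \eqref{H2}. There are integers $r=r_n\to\infty$ with $r\le\log n$ such that the following holds. Let $m:=\lfloor n/r\rfloor$, $I_j:=((j-1)m,jm]$ and $A_j:=Z(I_j)/\bar s_n$. Then, for every $p<\infty$:

\textup{(i)} under $\P$, $\|A_1\|_p=O(r^{-1/2})$ and $r\E A_1^2\to\lambda$;

\textup{(ii)} under $\P_n$, $\|F_n\|_p=O(\bar s_n)$ and $\|F_n/\bar s_n-\sum_{j\le r}A_j\|_p\to0$.
\end{lemma}

\begin{proof}
Call $Y_{i,l}$ a \emph{boundary term} of $I$ if $i\in I$ but $i+l-1\notin I$. For each $l$ these terms have fewer than $l$ consecutive indices $i$, so \eqref{H1} applies to their sum.

Fix $m$. The sum $\sum_{i\le Nm}\sum_{l\le m}Y_{i,l}$ has variance $Nm\,\cC_m+o(N)$ as $N\to\infty$. It consists of $N$ independent copies of $Z_m$ and $N$ sums of boundary terms. The latter are centered and 1-dependent, with $L^2$-norms $O(\rho_m)$. Letting $N\to\infty$, we find
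\begin{equation}\label{Z2}
\|Z_m\|_2=\sqrt{m\,\cC_m}+O(\rho_m)=\bigl(\sqrt\lambda+o(1)\bigr)\bar s_m .
\end{equation}

Next let $p>2$ and $M_n:=\max_{k\le n}\|Z_k\|_p/\bar s_k$. Fix $R\ge3$ with $\sqrt2K_pR^{1/p-1/2}\le\frac12$. For $n\ge R$, cut $[1,n]$ into $R$ intervals of length at most $2n/R$. By \eqref{ros}, \eqref{Z2} and the monotonicity of $v_n$,
\[
\|Z_n\|_p\le C\bar s_n+\tfrac12M_{n-1}\bar s_n+CR\rho_n .
\]
Thus $M_n$ is bounded, that is, $\|Z_n\|_p=O(\bar s_n)$.

Now let $4\le r\le n$ and $m=\lfloor n/r\rfloor$. The difference $F_n-\sum_{j\le r}Z(I_j)$ consists of boundary terms of the $I_j$ and of the terms with $rm<i\le n$. For each $l\le n/4$ it is a sum of at most $2r$ sums as in \eqref{H1}, each depending on at most $n/2$ coordinates. By \eqref{dens}, its $L^p(\P_n)$-norm is at most $C_pr\rho_n$. Taking $r=4$ and using \eqref{dens} again gives $\|F_n\|_p=O(\bar s_n)$. The other claims follow if $r\to\infty$ so slowly that $r\rho_n=o(\bar s_n)$ and $v_m\sim v_n$.
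\end{proof}

We keep $r,m,I_j$ and put $W_j:=B_n^{-1}\sum_{i\in I_j}(\xi_i-1)$. By \eqref{doa},
\begin{equation}\label{Wchf}
r\bigl(1-\E e^{\ii tW_1}\bigr)\to\Psi(t).
\end{equation}
The next lemma separates $A_1$ from such variables. All variables in it depend on $n$.

\begin{lemma}\label{Lfact}
Let $A,U,U_0$ be real variables with $\E A=0$, $\|A\|_p=O(r^{-1/2})$ for all $p<\infty$, and $U\to0$ in probability. Suppose that $\|e^{\ii U}-1-\ii U_0\|_q=O(r^{-1/q})$ for some $q\in(1,2)$. Then
\[
\E e^{\ii(A+U)}=\E e^{\ii U}-\tfrac12\E A^2-\E[AU_0]+o(1/r).
\]
The assumptions on $U$ and $U_0$ hold for $U=U_0=tW_1$.
\end{lemma}

\begin{proof}
Use $e^{\ii A}=1+\ii A-A^2/2+O(|A|^3)$. H\"older's inequality gives
\[
\E[Ae^{\ii U}]=\ii\E[AU_0]+O(r^{-1/2-1/q}),\qquad \E[A^2(e^{\ii U}-1)]=o(1/r),
\]
which proves the expansion.

For the last claim take $1<q<\gamma$. Write $W_1=W'+W''$, where $W'$ and $W''$ are the centered sums that come from $\xi_i\one{\xi_i\le B_n}$ and $\xi_i\one{\xi_i>B_n}$. By \eqref{trunc} and the von Bahr--Esseen inequality \cite[Chapter 2]{Petrov}, $\E W'^2+\E|W''|^q=O(1/r)$. Finally,
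\[
|e^{\ii tW_1}-1-\ii tW_1|^q\le C\min(W_1^2,|W_1|^q)\le4C(W'^2+|W''|^q).\qedhere
\]
\end{proof}

\begin{lemma}\label{Lcond}
Let $\Xi_j$, $j\le r$, be obtained by applying the same real function, depending on $n$, to each block $(\xi_i)_{i\in I_j}$. Suppose that there are $\omega\in\mathbb C$ and $t_0\in\mathbb R$ such that
\[
r\bigl(1-\E e^{\ii(\Xi_1+tW_1)}\bigr)\to\omega+\Psi(t+t_0)\qquad\text{for all real }t .
\]
Then $\E_n\exp(\ii\sum_{j\le r}\Xi_j)\to e^{-\omega}$.
\end{lemma}

\begin{proof}
Fix $0<\delta<\frac14$ and let $k:=\lfloor(1-\delta)r\rfloor$. Put
\[
g_\delta(x):=\delta^{-\gth}g(\delta^{-\gth}x)=\frac1{2\pi}\int_{\mathbb R}e^{-\ii tx-\delta\Psi(t)}\dd t .
\]
By \eqref{llt}, the density of the first $k$ blocks under $\P_n$ with respect to $\P$ is $g_\delta(-\sum_{j\le k}W_j)/g_0+o(1)$, uniformly. Fubini's theorem and dominated convergence yield
\[
\E_n\exp\Bigl(\ii\sum_{j\le k}\Xi_j\Bigr)\to\frac{e^{-(1-\delta)\omega}}{2\pi g_0}\int_{\mathbb R}e^{-(1-\delta)\Psi(t+t_0)-\delta\Psi(t)}\dd t .
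\]
The right side tends to $e^{-\omega}$ as $\delta\to0$. For the remaining blocks, \eqref{dens} and the hypothesis with $t=0$ give
\[
\limsup_{n\to\infty}\E_n\Bigl|\exp\Bigl(\ii\sum_{k<j\le r}\Xi_j\Bigr)-1\Bigr|^2\le C\Re\bigl(1-e^{-\delta(\omega+\Psi(t_0))}\bigr)=O(\delta).
\]
Let $\delta\to0$.
\end{proof}

\section{The covariances}\label{S:cov}

Define, under $\P$,
\begin{equation}\label{Cn}
\begin{aligned}
c(k,l)&:=\sum_{i\in\mathbb Z}\Cov\bigl(\one{\tau_0>k},\one{\tau_i>l}\bigr),\\
\cC_n(\ga,\gb)&:=\sum_{k,l\le n}a_k(\ga)a_l(\gb)c(k,l).
\end{aligned}
\end{equation}
Also put $D_k:=\sum_{j=0}^ku_{k-j}Q_j$ for $k\ge0$, and $D_k:=0$ for $k<0$.

\begin{lemma}\label{Lckl}
For $1\le l\le k$,
\begin{equation}\label{ckl}
\begin{aligned}
c(k,l)&=c(l,k)=D_k(1-Q_l)+e(k,l),\\
e(k,l)&:=Q_k\E[\tau-1;\tau\le l]-\sum_{j=0}^{l-1}u_{k-j}(Q_j-Q_l).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
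For arbitrary $k,l$, let $P(k,l)$ be the part of $c(k,l)$ with $i\ge0$. The event $\{\tau_0=j\}$ is independent of $\tau_i$ for $i\ge j$. On this event, $\tau_0,\dots,\tau_{j-1}$ are the subtree sizes of the tree that starts at 0. Hence, by \eqref{fringe},
\begin{align*}
P(k,l)&=\E\Bigl[\sum_{v\in\cT}\bigl(Q_l-\one{|\cT_v|>l}\bigr);\ |\cT|\le k\Bigr]\\
&=\sum_{j=0}^ku_{k-j}\bigl(Q_l\P(\tau\le j)-\P(l<\tau\le j)\bigr)\\
&=\sum_{j=0}^ku_{k-j}\bigl(Q_j(1-Q_l)-(Q_j-Q_l)_+\bigr).
\end{align*}
For $l\le k$, the first line also gives $P(l,k)=Q_k\E[\tau;\tau\le l]$. The term $i=0$ equals $Q_k(1-Q_l)$, so $c(k,l)=P(k,l)+P(l,k)-Q_k(1-Q_l)$.
\end{proof}

Let $z_k:=g_0^2k/(\gth B_k^2)$. By \eqref{asy}, for $0<x<1$ and $k\to\infty$,
\begin{equation}\label{De}
D_k/z_k\to\Beta(1-\gth,1-\gth),\qquad e(k,\lfloor xk\rfloor)/z_k\to\varphi(x),
\end{equation}
where
\[
\varphi(x):=\frac{x^{1-\gth}}{1-\gth}-\int_0^x(1-s)^{-\gth}(s^{-\gth}-x^{-\gth})\dd s .
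\]
Furthermore,
\begin{equation}\label{ebound}
|e(k,l)|\le Ch_l/B_k\le Cz_k(l/k)^{1-\gth-\eps},\qquad l\le k.
\end{equation}
This is immediate from \eqref{asy} for $l\le k/2$. For $l>k/2$, bound the sum in \eqref{ckl} by $D_k$.

For $\Re\gb>\gth-1$, define
\[
J(\gb):=\Beta(1-\gth,1-\gth)+\gb\int_0^1x^{\gb-1}\varphi(x)\dd x .
\]
We have $\varphi(1)=\frac2{1-\gth}-\Beta(1-\gth,1-\gth)$ and
\[
\varphi'(x)=x^{-\gth}-\frac{\gth}{1-\gth}x^{-1-\gth}\bigl(1-(1-x)^{1-\gth}\bigr).
\]
Integrating by parts for $\Re\gb>\gth$ and continuing analytically, we get
\begin{equation}\label{J}
J(\gb)=\frac2{1-\gth}-\frac1{\gb+1-\gth}+\frac{\gth}{1-\gth}\Bigl(\frac1{\gb-\gth}-\Beta(\gb-\gth,2-\gth)\Bigr).
\end{equation}

\begin{lemma}\label{Lcov}
\textup{(i)} If $\ga$ and $\gb$ are in the range of Theorem \ref{T-}\textup{(i)}, then $\cC_n(\ga,\gb)$ converges.

\textup{(ii)} If $V_\infty=\infty$, then $\cC_n(\ga_c+\ii t,\ga_c+\ii t')/V_n\to K(t)\one{t'=-t}$.

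\textup{(iii)} $K(t)>0$ unless $\ga_c+\ii t=0$.
\end{lemma}

\begin{proof}
Let $E_k(\gb):=\sum_{l\le k}a_l(\gb)c(k,l)$. Then
\begin{equation}\label{CE}
\cC_n(\ga,\gb)=\sum_{k\le n}\bigl(a_k(\ga)E_k(\gb)+a_k(\gb)E_k(\ga)-a_k(\ga)a_k(\gb)c(k,k)\bigr).
\end{equation}
For $\Re\ga,\Re\gb\le\ga_c$, the last term is $O(w_k/k)$ and thus summable. By \eqref{XN},
\begin{equation}\label{aQ}
\sum_{l\le k}a_l(\gb)(1-Q_l)=(k+1)^\gb-\mu(\gb)+o(1).
\end{equation}
With \eqref{ckl}--\eqref{ebound}, this gives $E_k(\gb)=O(k^{\ga_c}z_k)$. Hence $a_k(\ga)E_k(\gb)=O(k^{\Re\ga-\ga_c}w_k)$. Since $w_k$ is regularly varying with index $-1$, (i) follows.

For (ii), let $\ga=\ga_c+\ii t$ and $\gb=\ga_c+\ii t'$. The same estimates and dominated convergence give
\[
a_k(\ga)E_k(\gb)=\frac{g_0^2}\gth\,\ga J(\gb)k^{\ii(t+t')}w_k-\mu(\gb)a_k(\ga)D_k+o(w_k).
\]
For real $s\ne0$ we have
\begin{equation}\label{osc}
\sum_{k\le n}k^{\ii s}w_k=o(V_n).
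\end{equation}
Indeed, by regular variation, the sum over $x<k\le xe^{2\pi/|s|}$ is of smaller order than the sum of $w_k$ over the same range. A last, incomplete range contributes $O(nw_n)=o(V_n)$.

If $\ga_c>0$, then $a_k(\ga)D_k=o(w_k)$. If $\ga_c=0$, then $a_k(\ga)D_k$ is a constant times $tk^{\ii t}w_k$, up to $o(w_k)$. In both cases its partial sums are $o(V_n)$. So \eqref{CE} and \eqref{osc} show that the limit in (ii) is 0 for $t'\ne-t$, and is $2g_0^2\gth^{-1}\Re(\ga J(\bar\ga))$ for $t'=-t$.

To evaluate this we may assume $\ga\ne0$. Since $\bar\ga+1-2\gth=-\ga$, formula \eqref{J} gives
\[
\ga J(\bar\ga)=\gth\Beta(\bar\ga-\gth,1-\gth)+\frac{2\ga}{1-\gth}-\frac{\ga}{\frac12-\ii t}-\frac{\gth}{1-\gth}\cdot\frac{\ga}{\frac12+\ii t}.
\]
Let $y:=\Re(\frac12+\ii t)^{-1}$. The last three terms have real parts $\frac{2\gth-1}{1-\gth}$, $1-\gth y$ and $\gth y-\frac\gth{1-\gth}$, whose sum is 0. The first term yields \eqref{K}.

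For (iii), write
\[
\frac{\Gamma(-\frac12+\ii t)}{\Gamma(\frac12-\gth+\ii t)}=(\ga_c-\ii t)\cdot\frac{\Gamma(\frac12+\ii t)}{(\frac12-\ii t)\Gamma(\frac32-\gth+\ii t)} .
\]
This is positive if $t=0$ and $\ga_c>0$. By symmetry it remains to consider $t>0$. By the product formula for $\Gamma$, the second factor has argument
\[
\arctan2t-\sum_{k=0}^\infty\Bigl(\arctan\frac t{k+\frac12}-\arctan\frac t{k+\frac32-\gth}\Bigr).
\]
The series is alternating with strictly decreasing terms, so this argument lies in $(0,\pi/2)$. The first factor has argument in $[-\pi/2,0)$. Hence the product has positive real part.
\end{proof}

\section{The case $\Re\ga\le\ga_c$}\label{S:-}

\begin{proof}[Proof of Theorem \ref{T-}]
Take $v_n:=1$ in (i) and $v_n:=V_n$ in (ii). Karamata's theorem gives $nw_n=o(V_n)$, and $(n^{\ga_c}h_n)^2=n^2w_n$. Hence, for every $\ga$ under consideration,
\begin{equation}\label{small}
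n^{\Re\ga}h_n+\sum_{l\le n}|a_l(\ga)|h_l=o(\bar s_n).
\end{equation}

Fix finitely many such $\ga_j$ and complex numbers $c_j$. Put $a_l:=\Re\sum_jc_ja_l(\ga_j)$ and $Y_{i,l}:=a_l(\one{\tau_i>l}-Q_l)$. Then \eqref{H1} holds with $b_l=|a_l|h_l$, by Lemma \ref{Lwin}. Condition \eqref{H2} holds by \eqref{small} and Lemma \ref{Lcov}, applied to the $\ga_j$ and their conjugates. By \eqref{XN}, Lemma \ref{LN} and \eqref{small}, the terms with $l>n/4$ are negligible:
\[
\Bigl\|\Re\sum_jc_j\bigl(X_n(\ga_j)-n\mu(\ga_j)\bigr)-F_n\Bigr\|_p=o(\bar s_n)\qquad\text{under }\P_n .
\]

We next compute the covariance with the walk. Given $\tau=j\le l$, the mean of $S_l-l$ is $-1$. Therefore
\begin{equation}\label{covS}
\Cov\bigl(\one{\tau>l},S_l\bigr)=1-Q_l ,
\end{equation}
and consequently
\[
r\E[A_1W_1]=\frac r{\bar s_nB_n}\sum_{k=1}^m\sum_{l\le k}a_l(1-Q_l).
\]
We use \eqref{aQ}. An exponent with $\Re\ga_j\ge0$ contributes $O(n^{\Re\ga_j}h_n/\bar s_n)=o(1)$. An exponent with $\Re\ga_j<0$ occurs only in (i), where $h_n/\bar s_n\to\sqrt2/\gs$. Thus $r\E[A_1W_1]\to2t_0$, where $t_0=0$ in (ii) and whenever $\gs=\infty$. In the remaining case, $\gamma=2$ and
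\[
t_0=-\frac1{\sqrt2\,\gs}\Re\sum_jc_j\mu(\ga_j).
\]
By Lemmas \ref{Lblock} and \ref{Lfact} and \eqref{Wchf},
\[
r\bigl(1-\E e^{\ii(A_1+tW_1)}\bigr)\to\Psi(t)+\tfrac12\lambda+2t_0t=\Psi(t+t_0)+\tfrac12\lambda-t_0^2 .
\]
Lemmas \ref{Lcond} and \ref{Lblock}(ii) now give $\E_ne^{\ii F_n/\bar s_n}\to\exp(-\frac12\lambda+t_0^2)$.

Since the $c_j$ are arbitrary, this proves joint convergence to the stated normal limits, with centering $n\mu(\ga)$. The $L^p$ bounds in Lemma \ref{Lblock}(ii) give convergence of all moments. In particular, we may center by the mean instead.

By \eqref{XN} and Lemma \ref{LN},
\[
\|n^{-1/2}\tX_n(\ga)\|_2\le C\sum_{l\ge1}|a_l(\ga)|\sqrt l/B_l ,
\]
which is locally bounded in $H_-$. A locally uniform bound on first absolute moments implies tightness in $\cH(H_-)$ \cite[Lemma 2.4]{FJ}, so the convergence holds in that space.

It remains to show that $\E|\hX(\ga)|^2>0$ for $\ga\ne0$. Choose $k_0\ge2$ with $\P(\xi=k_0)>0$. Consider a tree whose $j+2$ internal nodes all have $k_0$ children and form a path from the root. Making the last internal node a child of the root, in exchange for a leaf, changes the sum of $\ga$th powers by
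\[
(1+k_0)^\ga-(1+(j+1)k_0)^\ga .
\]
This cannot vanish for all $j\ge1$. So $\E|\tX_k(\ga)|^2>0$ for some $k$. Condition on everything in $\cT_n$ except the shapes of the fringe subtrees of size $k$. These are then independent copies of $\cT_k$. By \eqref{fringe} their expected number is $(q_k+o(1))n$. Hence $\E|\hX(\ga)|^2\ge q_k\E|\tX_k(\ga)|^2>0$.
\end{proof}

\section{The shape functional}\label{S:shape}

In this section $\gs^2<\infty$ and $a_l:=\log(1+1/l)$, so that $X_n'(0)=\sum_la_lN_l$. By \eqref{De},
\begin{equation}\label{Dlim}
z_k=1/(\pi\gs^2),\qquad D_k\to\gs^{-2}.
\end{equation}
We remove from $\one{\tau_i>l}$ its projection on sums of functions of single degrees. The remainder is asymptotically normal, and the projection produces the terms $\xi_i\log\xi_i$.

\subsection{The projection}
Let $\psi_l(x):=\sum_{j=1}^l\bigl(\P(\tau>l\mid\xi_j=x)-Q_l\bigr)$. Then $\E\psi_l(\xi)=0$ and, for square integrable $f$,
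\begin{equation}\label{proj}
\sum_j\Cov\bigl(\one{\tau>l},f(\xi_j)\bigr)=\E[\psi_l(\xi)f(\xi)].
\end{equation}
For $k\le l$, the cycle lemma gives
\[
\sum_{j=1}^l\P(\tau=k\mid\xi_j=x)=\P(S_{k-1}=k-1-x)+(l-k)q_k .
\]
Summing over $k\le l$, we obtain
\begin{equation}\label{psi}
\psi_l(x)=\E[\tau;\tau\le l]-\sum_{j=0}^{l-1}\P(S_j-j=-x).
\end{equation}
We use this as the definition for all integers $x\ge0$.

Let $T_x$ be the time when the walk $S_j-j$ first hits $-x$; it is a sum of $x$ independent copies of $\tau$. Put $U_k:=\sum_{0\le j\le k}u_j$, which is 0 for $k<0$. The sum in \eqref{psi} equals $\E U_{l-1-T_x}$, and $U_k-\E U_{k-\tau}=D_k$. Hence $\psi_l(x+1)-\psi_l(x)=\E D_{l-1-T_x}$. It follows that
\begin{equation}\label{psib}
|\psi_l(x)|\le C\min(x+1,\sqrt l),
\end{equation}
and that
\begin{equation}\label{chil}
\begin{aligned}
\psi_l(x)&=D_{l-1}(x-1)-\bigl(\chi_l(x)-\E\chi_l(\xi)\bigr),\\
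\chi_l(x)&:=\sum_{i=0}^{x-1}\E\bigl(D_{l-1}-D_{l-1-T_i}\bigr).
\end{aligned}
\end{equation}
Let $n':=\lfloor n/4\rfloor$ and $\chi:=\sum_{l\le n'}a_l\chi_l$. Note that $\chi$ depends on $n$ and that $\chi(0)=0$.

\begin{lemma}\label{Lchi}
For all $l\le n$, $x\ge0$ and $\eps>0$,
\begin{gather}
\Bigl|\sum_{k=l}^na_k\chi_k(x)\Bigr|\le Cx\log(1+x/\sqrt l),\label{chi1}\\
|\chi(x)|\le Cx\log\bigl(2+\min(x,\sqrt n)\bigr),\label{chi2}\\
|\chi(x)-2\gs^{-2}x\log x|\le\eps x\log x+C_\eps x\qquad\text{if }x\le\sqrt{n'}.\label{chi3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\bar a_k:=a_k\one{l\le k\le n}$. For an integer $T\ge0$,
\[
\Delta_{l,n}(T):=\sum_{k=l}^na_k(D_{k-1}-D_{k-1-T})=\sum_{k\ge1}(\bar a_k-\bar a_{k+T})D_{k-1}.
\]
Since $a_k$ decreases, $\sum_k|\bar a_k-\bar a_{k+T}|\le2\log(1+T/l)$. So $|\Delta_{l,n}(T)|\le C\log(1+T/l)$. For $l=1$ the weights $\bar a_k-\bar a_{k+T}$ lie in $[0,a_k]$ and have sum $\log(1+\min(T,n))$. By \eqref{Dlim}, therefore,
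\[
\bigl|\Delta_{1,n}(T)-\gs^{-2}\log(1+\min(T,n))\bigr|\le\eps\log(1+\min(T,n))+C_\eps .
\]

Next, for $i\ge1$ and $y>0$,
\[
\P(T_i>y)\le i\E\min(\tau,y)/y\le Ci/\sqrt y,\qquad \P(T_i\le y)\le\P(\tau\le y)^i\le e^{-ci/\sqrt y}.
\]
Integrating these bounds against $\mathrm dy/(l+y)$ gives
\begin{align*}
\E\log(1+T_i/l)&\le C\log(1+i/\sqrt l),\\
\E\log(1+\min(T_i,n))&=2\log i+O(1)\qquad(1\le i\le\sqrt n).
\end{align*}
The claims follow by summing $\E\Delta_{l,n}(T_i)$, or $\E\Delta_{1,n'}(T_i)$, over $i<x$.
\end{proof}

From now on we take
\[
Y_{i,l}:=a_l\bigl(\one{\tau_i>l}-Q_l-\psi_l(\xi_i)\bigr).
\]
By \eqref{proj}, $Z(I)$ is orthogonal to $\sum_{i\in I}f(\xi_i)$ for every square integrable $f$.

\begin{lemma}\label{Lrem}
These variables satisfy \eqref{H1} and \eqref{H2} with $v_n=\log(n+1)$ and $\lambda=\lambda_0$. Moreover, under $\P_n$,
\begin{equation}\label{decomp}
X_n'(0)-n\mu'(0)=F_n-\sum_{i=1}^n\bigl(\chi(\xi_i)-\E\chi(\xi)\bigr)+R_n,\qquad\|R_n\|_2=O(\sqrt n).
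\end{equation}
\end{lemma}

\begin{proof}
By \eqref{psib}, $\E|\psi_l(\xi)|^p\le Cl^{(p-2)/2}$ for $p\ge2$. So Lemma \ref{Lwin} and \eqref{ros} give \eqref{H1} with $b_l=a_l\sqrt l$, and $\rho_n=O(\sqrt n)$. By \eqref{proj},
\[
\cC_n=\sum_{k,l\le n}a_ka_l\bigl(c(k,l)-\E[\psi_k(\xi)\psi_l(\xi)]\bigr).
\]
The diagonal contributes $O(1)$. By \eqref{proj} and \eqref{covS}, $\E[\xi\psi_l(\xi)]=1-Q_l$. Hence \eqref{ckl} and \eqref{chil} give, for $l\le k$,
\[
c(k,l)-\E[\psi_k(\xi)\psi_l(\xi)]=e(k,l)+(D_k-D_{k-1})(1-Q_l)+\E[\chi_k(\xi)\psi_l(\xi)].
\]

We sum the three terms separately. By \eqref{De}, \eqref{ebound} and \eqref{J}, as $k\to\infty$,
\[
\sum_{l\le k}a_le(k,l)\to\frac1{\pi\gs^2}\int_0^1\frac{\varphi(x)}x\dd x=\frac{J'(0)}{\pi\gs^2}=\frac{2(1-\log2)}{\gs^2}.
\]
Thus the first term contributes $(\lambda_0+o(1))\log n$ to $\cC_n$. The second contributes $O(1)$, since summation by parts gives $\sum_{k=l}^na_k(D_k-D_{k-1})=O(1/l)$. For the third, \eqref{psib} and \eqref{chi1} give
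\[
\Bigl|\sum_{k=l}^na_k\E[\chi_k(\xi)\psi_l(\xi)]\Bigr|\le C\E\bigl[\min(\xi+1,\sqrt l)\,\xi\log(1+\xi/\sqrt l)\bigr].
\]
The variable on the right is at most $\xi^2$ and tends to 0 as $l\to\infty$. So the third term contributes $o(\log n)$, and \eqref{H2} holds.

Finally, \eqref{decomp} follows from \eqref{chil} and $S_n-n=-1$, with
\[
R_n=\sum_{l>n'}a_l(N_l-nQ_l)-\sum_{l\le n'}a_lD_{l-1}.
\]
The bound on $R_n$ follows from Lemma \ref{LN} and \eqref{asy}, since $N_l=0$ for $l\ge n$.
\end{proof}

\subsection{Comparison with independent sums}
Put $\eta:=\xi\log\xi$ and
\begin{align*}
\Omega_n(s)&:=s^{-2}n\log n+n\E\min(1,\eta^2/s^2),\\
\Lambda_n^*&:=\sqrt{\lambda_0n\log n}\;G-\sum_{i=1}^n\bigl(\chi(\xi_i)-\E\chi(\xi)\bigr).
\end{align*}
Define $\Omega_n^*$ as $\Omega_n$, with $\chi(\xi)$ in place of $\eta$. We have $n\P(\xi>\sqrt{n'})\to0$. So \eqref{chi2} and \eqref{chi3} give, uniformly in $s$,
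\begin{equation}\label{OO}
\Omega_n^*(s)\le C\Omega_n(s),\qquad\Omega_n(s)\le C\Omega_n^*(s)+o(1).
\end{equation}

\begin{lemma}\label{Lcomp}
If $\Omega_n(s_n)=O(1)$, then for every real $t$,
\[
\E e^{\ii t(X_n'(0)-n\mu'(0))/s_n}-\E e^{\ii t\Lambda_n^*/s_n}\to0 .
\]
\end{lemma}

\begin{proof}
By rescaling and conjugation it suffices to take $t=1$. Let $f:=-\chi/s_n$ and
\[
f_1:=f\one{|f|\le1}-\E[f(\xi);|f(\xi)|\le1],\qquad f_2:=f\one{|f|>1},\qquad\tilde f:=f_1+f_2 .
\]
By \eqref{OO}, $\E f_1(\xi)^2$ and $\P(f_2(\xi)\ne0)$ are $O(1/n)$. Hence $\omega_n:=n(1-\E e^{\ii\tilde f(\xi)})$ is bounded. Passing to subsequences, we may assume that $\omega_n\to\omega'$ and $\bar s_n/s_n\to b<\infty$.

We apply Lemma \ref{Lcond} to $\Xi_j:=(\bar s_n/s_n)A_j+\sum_{i\in I_j}\tilde f(\xi_i)$. For real $t$, let
\[
U:=\sum_{i\in I_1}\tilde f(\xi_i)+tW_1,\qquad U_0:=\sum_{i\in I_1}f_1(\xi_i)+tW_1 .
\]
Both $\E U_0^2$ and $\P(U\ne U_0)$ are $O(1/r)$, so Lemma \ref{Lfact} applies. By orthogonality, $\E[A_1U_0]=0$. Furthermore,
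\[
n\E\bigl[(e^{\ii\tilde f(\xi)}-1)(e^{\ii t(\xi-1)/B_n}-1)\bigr]\to0 .
\]
Indeed, by \eqref{chi2} the part with $\xi\le M$ is $O(\sqrt n/s_n)=o(1)$ for fixed $M$. By the Cauchy--Schwarz inequality, the rest is at most $C\E[\xi^2;\xi>M]^{1/2}$. It follows that $r(1-\E e^{\ii U})\to\omega'+t^2$. So Lemma \ref{Lcond} applies with $t_0=0$ and $\omega=\omega'+\lambda_0b^2/2$.

The fewer than $r$ indices $i>rm$ contribute $O(r/s_n)$ in $L^1(\P_n)$, by \eqref{dens} and \eqref{chi2}. By Lemma \ref{Lblock}(ii), we conclude that
\[
\E_n\exp\Bigl(\ii F_n/s_n+\ii\sum_{i=1}^n\tilde f(\xi_i)\Bigr)\to e^{-\omega}.
\]
Under $\P$, with $\sqrt{\lambda_0n\log n}\,G$ in place of $F_n$, the limit is the same. Now $\tilde f$ differs from $-(\chi-\E\chi(\xi))/s_n$ by a constant, which multiplies both expectations by the same factor of modulus 1. The lemma follows from \eqref{decomp}.
\end{proof}

We shall use the classical criterion for degenerate convergence \cite[Chapter 4]{Petrov}, in the following form. Let $f_n$ be real functions with $f_n(0)=0$. Then $\sum_{i\le n}f_n(\xi_i)$, minus suitable constants, tends to 0 in probability if and only if
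\begin{equation}\label{degen}
n\E\min(1,f_n(\xi)^2)\to0 .
\end{equation}
Sufficiency follows by truncation. For necessity, symmetrize and use $\P(\xi=0)>0$. Degenerate convergence is also equivalent to the moduli of the characteristic functions tending to 1.

\begin{proof}[Proof of Theorem \ref{Tshape}]
All limits are along the given subsequence. Suppose that one of $X_n'(0)/s_n$ and $\Lambda_n/s_n$ is tight after centering. We claim that
\begin{equation}\label{adm}
\lim_{M\to\infty}\limsup_{n\to\infty}\Omega_n(Ms_n)=0 .
\end{equation}
The function $\Omega_n$ is continuous and decreases to 0. So if \eqref{adm} fails, then along a further subsequence there are $s_n^*$ with $s_n^*/s_n\to\infty$ and $\Omega_n(s_n^*)=c>0$. After centering, either $\Lambda_n/s_n^*$ or $X_n'(0)/s_n^*$ then tends to 0 in probability. In the second case so does $\Lambda_n^*/s_n^*$, after centering, by Lemma \ref{Lcomp}. In both cases \eqref{degen} and \eqref{OO} give $\Omega_n(s_n^*)\to0$, a contradiction.

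Since $\Omega_n(s)\le M^2\Omega_n(Ms)$ for $M\ge1$, \eqref{adm} implies $\Omega_n(s_n)=O(1)$. Thus Lemma \ref{Lcomp} applies. Moreover, by \eqref{chi3},
\[
n\E\min\bigl(1,(\chi(\xi)-2\gs^{-2}\eta)^2/s_n^2\bigr)\le C\Omega_n(s_n/\eps)+o(1)
\]
for every $\eps>0$. By \eqref{adm}, the left side tends to 0. So $(\Lambda_n^*-\Lambda_n)/s_n$ is a constant plus a term that tends to 0 in probability. The theorem follows from Lemma \ref{Lcomp} and the continuity theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cshape}]
(i) Let $s_n=\sqrt{n\log n}$. If \eqref{tail} holds, then by \eqref{chi2},
\[
\E\chi(\xi)^2\le C+C\int_2^{\sqrt n}\frac{\log x}x\E[\xi^2;\xi>x]\dd x=o(\log n).
\]
Hence $\Omega_n^*(s_n)=O(1)$ and $\Lambda_n^*/s_n\dto N(0,\lambda_0)$. Now \eqref{OO} and Lemma \ref{Lcomp} give \eqref{FJWshape}.

Conversely, suppose that \eqref{FJWshape} holds with some centering. The normal part of $\Lambda_n/s_n$ already has variance $\lambda_0$. So Theorem \ref{Tshape} and \eqref{degen} give $n\E\min(1,\eta^2/s_n^2)\to0$. It follows that $\E[\eta^2;\xi\le x^2]=o(\log x)$, and thus $\E[\xi^2;x<\xi\le x^2]=o(1/\log x)$. Summing over $x,x^2,x^4,\dots$ gives \eqref{tail}.

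(ii) Let $x_j:=2^{2^{j^2}}$ and $\P(\xi=x_j):=(jx_j)^{-2}$ for $j\ge1$. Put the remaining mass on $\{0,1\}$ so that $\E\xi=1$. This is possible since $\sum_jj^{-2}x_j^{-1}<1$, and $\gs^2<\infty$. Take $n=(jx_j)^2$ and $s_n=2\gs^{-2}x_j\log x_j$, and let $j\to\infty$.

The number of $i\le n$ with $\xi_i=x_j$ tends in distribution to $\operatorname{Po}(1)$, and each such $i$ contributes $-1$ to $\Lambda_n/s_n$. With probability tending to 1, no larger value occurs. The smaller values and the normal term together have variance
\[
O\Bigl(\frac{j^2\log^2x_{j-1}}{\log^2x_j}+\frac{j^2}{\log x_j}\Bigr)=o(1).
\]
So $-\Lambda_n/s_n$, suitably centered, tends in distribution to $\operatorname{Po}(1)$. By Theorem \ref{Tshape}, so does $-X_n'(0)/s_n$. The last assertion follows from the convergence of types theorem.
\end{proof}

\end{document}
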